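\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\Sp{\mathrm{Sp}}
\def\Hom{\mathrm{Hom}}\def\End{\mathrm{End}}\def\Ext{\mathrm{Ext}}
\def\Ind{\mathrm{Ind}}\def\ind{\mathrm{ind}}
\def\rk{\operatorname{rk}}\def\val{\operatorname{val}}
\def\ZZ{\mathbf Z}\def\QQ{\mathbf Q}\def\FF{\mathbf F}\def\CC{\mathbf C}
\def\Aa{\mathscr A}\def\Bb{\mathscr B}\def\Ll{\mathscr L}
\def\Oo{\mathscr O}\def\Xx{\mathscr X}\def\zz{\mathfrak z}
\def\xx{\mathbf x}\def\Ga{\Gamma}

\title[An asymptotic Ihara lemma in all degrees]
{An asymptotic Ihara lemma in all degrees for $\ell$-modular
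representations of $\GL_n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field and let $\Ga\subset\SL_n(F)$ be an arithmetic
lattice attached to a totally definite hermitian space. Let $\pi$ be a smooth
representation of $\GL_n(F)$ of finite length in characteristic $\ell\ne p$.
Its rank $\rk\pi$ is at most $n-1$, with equality exactly when $\pi$ has a
Whittaker functional. We prove that, for $i<n-1-\rk\pi$, the groups $\Ext^i$
from $\pi$ to the mod $\ell$ automorphic forms of principal level $N$ grow
more slowly than the covolume. The bound is uniform in $\ell$, it saves a power
of the covolume when $N$ runs through the powers of a prime, and the range of
degrees is sharp for every rank. In degree zero this is an asymptotic form of
the Ihara lemma of Clozel, Harris and Taylor, with no further hypothesis on
$\ell$ and none on Galois representations. It also follows that the mod $\ell$
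cohomology of the associated $p$-adically uniformized ball quotients is
asymptotically concentrated in the middle degree.
\end{abstract}

\maketitle

\noindent 2020 Mathematics Subject Classification: 22E50, 11F75, 11F33.

\noindent Keywords and Phrases: Modular representations of $p$-adic groups,
Derivatives, Bernstein centre, Ihara's lemma, Homology growth.

\section*{Introduction}

Let $F$ be a finite extension of $\QQ_p$ and let $R$ be an algebraically closed
field of characteristic $\ell\notin\{0,p\}$. By work of Vign\'eras and of
S\'echerre and Stevens \cite{SeSt}, the category of smooth $R$-representations
of $\GL_n(F)$ is a product of blocks, indexed by inertial classes of
supercuspidal supports. This decomposition ignores a distinction which is
essential in arithmetic. The trivial character and the Steinberg representation
lie in one block, yet they occur in spaces of automorphic forms with
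multiplicities of very different sizes. This paper is about the size of such
multiplicities, and of the corresponding extension groups, in
characteristic~$\ell$.

With complex coefficients the answer is classical. In a tower of cocompact
lattices, a non-tempered representation has multiplicity negligible compared
with the covolume \cite{DW,Sa}. Tempered representations of $\GL_n(F)$ are
generic, so every non-generic representation is negligible. The proofs use
unitarity and the trace formula, and neither tool controls dimensions in
characteristic $\ell$.

The expected substitute is the conjecture of Clozel, Harris and Taylor
\cite{CHT} known as Ihara's lemma. It predicts that, after localization at a
non-Eisenstein maximal ideal, every irreducible subrepresentation of the mod
$\ell$ automorphic forms on a definite unitary group is generic. Yang
\cite{Ya} has proved it for banal $\ell$ under further conditions, and Boyer
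\cite{Bo} has obtained cases under Taylor--Wiles and other hypotheses. Without
the localization it is false, as the constant functions show.

We prove an asymptotic statement which needs no localization, and which extends
to higher extension groups. Let $V$ be a totally definite hermitian space of
dimension $n\ge2$ over a CM field $E$. Let $v$ be a finite place of $E$, distinct
from its conjugate, with $E_v=F$. Let $\Ga\subset\mathrm{SU}(V)$ be a
torsion-free $v$-arithmetic group; it is a cocompact lattice in $\SL_n(F)$. For
a subgroup $\Ga'$ of finite index and a finite dimensional $R$-representation
$\rho$ of $\Ga'$, the space of automorphic forms of level $\Ga'$ and weight
$\rho$ is the smoothly induced representation
\[
\Aa(\Ga',\rho)=\Ind_{\Ga'}^{\SL_n(F)}(\rho).
\]

Two integers enter the statement.
\begin{itemize}
\item The \emph{rank} $\rk\pi$ of a nonzero smooth representation $\pi$ of
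$\GL_n(F)$. Among the characters $\theta$ of the upper unitriangular group for
which $\pi$ has a nonzero $\theta$-equivariant linear form, take one that is
non-trivial on as many simple root subgroups as possible; the rank is that
number. Characters have rank $0$, and $\rk\pi=n-1$ exactly when $\pi$ is generic.
\item The greatest common divisor $e(\Ga')$ of the valuations at $v$ of those
eigenvalues of elements of $\Ga'$ which lie in $E$. If $\Ga'$ is contained in
the principal congruence subgroup $\Ga(N)$, with $N$ prime to $p$, then
$e(\Ga')\gg\log N$. If $N$ runs through the powers of a fixed prime, then
$e(\Ga')\gg N$ (Lemma~\ref{size}).
\end{itemize}
For $r\ge1$, let $K_r$ be the principal congruence subgroup of level $r$ of
$\GL_n(F)$.

\begin{thmA}
There is a constant $C$, depending only on $\Ga$, with the following property.
For every $\ell\ne p$, every nonzero admissible $R$-representation $\pi$ of
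$\GL_n(F)$ generated by its $K_r$-fixed vectors, and all $\Ga'$ and $\rho$ as
above,
\[
\dim\Ext^i_{\SL_n(F)}\big(\pi,\Aa(\Ga',\rho)\big)\le
C\cdot\dim\pi^{K_r}\cdot\dim\rho\cdot\frac{[\Ga:\Ga']}{e(\Ga')}
\qquad\text{for all } i<n-1-\rk\pi .
\]
\end{thmA}

The trivial bound is the same expression without the denominator. Taking $i=0$,
we find that \emph{every non-generic irreducible representation has negligible
multiplicity as a subrepresentation of the mod $\ell$ automorphic forms}. This
holds for banal and non-banal $\ell$ alike, and Eisenstein eigensystems are
included. Taking $\pi$ trivial, we find that the mod $\ell$ Betti numbers of
$\Ga(N)$ are negligible in all degrees except the top one. For each value of the
rank, the range of degrees is the best possible (Remark~\ref{sharp}).

The full range is what is needed for the following application. Let $\Omega$ be
Drinfeld's symmetric space of dimension $d=n-1$ over $F$. The quotient
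$\mathsf X_{\Ga'}=\Ga'\backslash\Omega$ is a smooth projective variety
\cite{Mu}. Over $\CC$ it is a compact quotient of the complex unit ball, since
it shares a finite \'etale cover with a component of a unitary Shimura variety
\cite{RZ,Va}. We write $b_j(\mathsf X;\FF_\ell)$ for the dimension of the $j$th
geometric \'etale cohomology group with coefficients in $\FF_\ell$.

\begin{thmB}
There is a constant $C'$, depending only on $\Ga$, such that, for every
$\ell\ne p$ and every $\Ga'$ of finite index in $\Ga$,
\[
\sum_{j\ne d}b_j(\mathsf X_{\Ga'};\FF_\ell)
+\Big|\,b_d(\mathsf X_{\Ga'};\FF_\ell)-(-1)^d\chi(\mathsf X_{\Ga'})\Big|
\le C'\cdot\frac{[\Ga:\Ga']}{e(\Ga')} .
\]
\end{thmB}

Thus the $\FF_\ell$-analogue of the Singer conjecture holds along the congruence
towers of these closed complex hyperbolic manifolds, in every dimension. That
analogue is false for general aspherical manifolds \cite{AOS}. Chen \cite{Ch}
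has proved it for real hyperbolic manifolds with virtually RFRS fundamental
group. For towers of $\ell$-power level, statements like Theorem~B follow from
Scholze's vanishing theorem for completed cohomology \cite{Sch}; here the level
may be prime to $\ell$.

With trivial coefficients, sublinear growth of homology in positive
characteristic is known in degree one for very general lattices of higher rank
(see \cite{Fr}, and \cite{Sl} for lattices acting on buildings). Ab\'ert,
Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG} proved it below the rational rank
for non-uniform arithmetic lattices. We borrow from \cite{ABFG} the idea of
using a highly connected complex whose stabilizers have small homology, and the
case of trivial $\pi$ is close to what their method gives. I know of no earlier
bound of this kind for infinite dimensional $\pi$ in positive characteristic.

Theorem~A does not prove Ihara's lemma itself. It bounds multiplicities one
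representation at a time, and it says nothing about generic representations. It
also leaves open the case $\ell=p$, and that of lattices attached to division
algebras, which lack the subgroups that we use.

Here is an outline of the proof. In Section~\ref{S1} we restrict $\pi$ to
$\GL_{n-j}(F)$ using Bernstein--Zelevinsky derivatives, a method familiar from
branching laws \cite{Pr}. As long as $j\le n-1-\rk\pi$, every piece of the
restriction is parabolically induced, and on one block of the inducing datum the
central uniformizer has only finitely many eigenvalues.

In Section~\ref{S2} we grade the Bernstein centre of $\GL_{n-j}(F)$ by the
valuation of the determinant. We deduce that each vector of $\pi$ is killed by a
central element of the form $1+(\text{terms of positive degree})$. This is the
main new point. It relies on the finiteness of Hecke algebras over the centre
\cite{DHKM}, first proved for $\GL_n$ by Helm \cite{He}, who built on the block
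decomposition.

Such an element makes homology vanish after twisting by a generic unramified
character. In Section~\ref{S3} we turn this into a bound for the untwisted
homology. The argument is a quantitative form of a standard one about cyclic
covers, which goes back to mapping tori \cite{Lu}; compare \cite[Lemma 3.3]{Ch}.

In Sections~\ref{S4} and~\ref{S5} we cover the building by convex subcomplexes
attached to lines in $V$. An intersection of $j$ of them is stable under a copy
of $\GL_{n-j}(F)$, so the preceding results apply to the terms of the
Mayer--Vietoris spectral sequence. Sections~\ref{S6} and~\ref{S7} contain the
applications.

\section*{Notation}

The field $F$ has ring of integers $\Oo_F$, uniformizer $\varpi$, normalized
valuation $\val$ and residue field of order $q$. Representations are on
$R$-vector spaces unless we say otherwise, and those of $p$-adic groups are
smooth.

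Put $G_n=\GL_n(F)$, with $G_0$ the trivial group, and $\deg g=\val(\det g)$. We
embed $G_{n-1}$ in $G_n$ as the upper left block. Let $N_n\subset G_n$ be the
upper unitriangular group and $K_r=1+\varpi^r\mathrm M_n(\Oo_F)$.

The symbol $X\times Y$ denotes unnormalized induction of $X\otimes Y$ from the
upper block triangular parabolic subgroup. A \emph{twist} of a representation is
its tensor product with an unramified character.

\section{Derivatives and rank}\label{S1}

\subsection{}
Fix a non-trivial smooth character $\psi:F\to R^\times$. Let $X$ be a
representation of $G_n$ and $0\le s\le n$. The derivative $X^{(s)}$ is the
largest quotient of $X$ on which every matrix
$\left(\begin{smallmatrix}1&*\\0&u\end{smallmatrix}\right)$, with $u\in N_s$,
acts by $\psi(u_{1,2}+\dots+u_{s-1,s})$. It is a representation of $G_{n-s}$.
The functor $X\mapsto X^{(s)}$ is exact and commutes with twisting.

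We use two facts, valid for arbitrary smooth representations. They are due to
Bernstein and Zelevinsky \cite[\S\S3--4]{BZ}; for $R$-representations see
\cite[III.1]{Vi} or \cite[\S2.3]{KM}.
\begin{itemize}
\item[(D1)] For $n\ge1$, the restriction of $X$ to $G_{n-1}$ has a finite
filtration with graded pieces $X_s\times W_s$, for $1\le s\le n$. Here $X_s$ is
a twist of $X^{(s)}$ and $W_s$ is a representation of $G_{s-1}$.
\item[(D2)] The derivative $(X\times Y)^{(s)}$ has a finite filtration with
graded pieces $X_a\times Y_b$, for $a+b=s$. Here $X_a$ and $Y_b$ are twists of
$X^{(a)}$ and $Y^{(b)}$.
\end{itemize}
The first is the filtration of the restriction to the mirabolic subgroup,
restricted further to $G_{n-1}$. The second is the Leibniz rule.

If $X\neq0$, repeated use of (D1) gives positive integers $s_1,\dots,s_c$ with
sum $n$ such that the iterated derivative $X^{(s_1)\cdots(s_c)}$ is nonzero.

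\begin{defi}
The \emph{rank} of a nonzero representation $X$ of $G_n$ is $\rk X=n-c$, where
$c$ is the least length of such a sequence.
\end{defi}

The space $X^{(s_1)\cdots(s_c)}$ is the space of coinvariants of $X$ for a
character of $N_n$ which is non-trivial on exactly $n-c$ simple root subgroups.
Every character of $N_n$ is conjugate to one of these under the diagonal torus.
So this definition agrees with the one in the introduction. By exactness, the
rank does not increase on passing to a subquotient.

\begin{prop}\label{restr}
Let $\pi$ be a nonzero, admissible and finitely generated representation of
$G_n$, and let $0\le j\le n-1-\rk\pi$. The restriction of $\pi$ to $G_{n-j}$ has
a finite filtration whose graded pieces are of the form $\sigma\times Y$, where:
\begin{enumerate}
\item $\sigma$ is a representation of $G_t$ for some $t\ge1$, and $Y$ is a
representation of $G_{n-j-t}$;
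\item the central element $\varpi\in G_t$ satisfies a nonzero polynomial
equation on $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show, by induction on $j$, that there is a finite filtration with
graded pieces $\sigma\times Y$, where $\sigma$ is a twist of an iterated
derivative $\pi^{(s_1)\cdots(s_c)}$ with $c\le j$ and all $s_i\ge1$. This is
clear for $j=0$. Restrict a piece $\sigma\times Y$ one step further. By (D1),
(D2) and the exactness and transitivity of induction, we obtain pieces
$\sigma'\times Y'$, where $\sigma'$ is a twist of $\sigma^{(a)}$ for some
$a\ge0$. This completes the induction.

Discard the zero pieces, and put $t=n-s_1-\dots-s_c$. Since $c\le j<n-\rk\pi$,
the definition of the rank excludes $t=0$.

As a representation of $G_t$, the iterated derivative is a quotient of the
Jacquet module of $\pi$ with respect to the parabolic subgroup of type
$(t,n-t)$. This Jacquet module is a finitely generated representation of
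$G_t\times G_{n-t}$, by the Iwasawa decomposition. It is admissible by
\cite[Corollary 1.5]{DHKM}. Its endomorphism algebra is therefore finite
dimensional, so the central element $(\varpi,1)$ satisfies a nonzero polynomial
equation on it. This gives (2).
\end{proof}

\subsection{}
For $0\le b\le n-1$, let $P_b$ be the standard parabolic subgroup of $G_n$ of
type $(n-b,1,\dots,1)$. For an abelian group $A$, the generalized Steinberg
representation is
\[
\Sp_b(A)=C^\infty(P_b\backslash G_n,A)\Big/
\sum_{P\supsetneq P_b}C^\infty(P\backslash G_n,A),
\]
where $P$ runs over parabolic subgroups. The order of the blocks of $P_b$
depends on conventions and plays no role below.

\begin{lemm}\label{steinberg}
The representation $\Sp_b(R)$ is admissible and generated by its $K_1$-fixed
vectors. These form a space of dimension at most $|\GL_n(\FF_q)|$. Moreover
$\rk\Sp_b(R)\le b$.
\end{lemm}

\begin{proof}
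All these properties pass to quotients, so it suffices to treat
$X=C^\infty(P_b\backslash G_n,R)$. It is admissible, it is generated by the
characteristic function of $P_bK_1$, and
$\dim X^{K_1}=|P_b\backslash G_n/K_1|\le|\GL_n(\FF_q)|$.

We have $X=1_{G_{n-b}}\times Y$ for some $Y$. The only nonzero derivative of
positive order of a character is the first one. By (D2), after $c$ derivatives
every nonzero graded piece is of the form $\xi\times Y'$, with $\xi$ a character
of $G_t$ and $t\ge n-b-c$. At least $n-b$ derivatives are thus needed to reach
$G_0$.
\end{proof}

\section{Central annihilators}\label{S2}

\subsection{}
Let $H=G_m$ with $m\ge1$, and let $\zz$ be the centre of the category of
representations of $H$. We need the following results of Dat, Helm, Kurinczuk
and Moss \cite[Theorem 1.2, Corollary 1.5]{DHKM}.
\begin{itemize}
\item[(F1)] If $X$ is a finitely generated representation of $H$, the image of
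$\zz$ in $\End_H(X)$ is a finitely generated $R$-algebra, and $X^K$ is a finitely
generated $\zz$-module for every compact open subgroup $K$. Consequently
$\End_H(X)$ is a finitely generated $\zz$-module.
\item[(F2)] Parabolic induction preserves finite generation.
\end{itemize}

Call a representation $X$ of $H$ \emph{graded} if it is given with a
decomposition $X=\bigoplus_{a\in\ZZ}X[a]$ such that $gX[a]=X[a+\deg g]$ for all
$g\in H$. Let $f$ be an $H$-map between graded representations, with finitely
generated source. Then $f$ is a finite sum of $H$-maps $f^{[d]}$, where $f^{[d]}$
is homogeneous of degree $d$.

The representations $R[H/K]$, for $K$ an open pro-$p$ subgroup, are graded. They
form a family of finitely generated projective generators. Let $z\in\zz$ and
$d\in\ZZ$. The components of degree $d$ of the endomorphisms by which $z$ acts on
the $R[H/K]$ commute with all homogeneous maps between these generators, hence
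with all maps between them. They therefore define an element $z^{[d]}\in\zz$.

If $X$ is graded and $x\in X[a]$, then $x$ is the image of the base point under
a homogeneous map $R[H/K]\to X$, for some $K$. It follows that $z^{[d]}x$ is the
component of degree $a+d$ of $zx$. In particular $z^{[d]}$ belongs to the space
$\zz_d$ of those elements of $\zz$ which have degree $d$ on every graded
representation. The set
\[
S=\{1+Q_1+\dots+Q_k\ \mid\ k\ge0,\ Q_d\in\zz_d\}
\]
is closed under multiplication.

\begin{defi}
A representation of $H$ is \emph{$S$-torsion} if each of its vectors is killed by
some element of $S$.
\end{defi}

Since $S$ is multiplicative and commutative, an extension of two $S$-torsion
representations is $S$-torsion, and any finite set of vectors in an $S$-torsion
representation is killed by a single element of $S$.

\subsection{}

\begin{prop}\label{torsion}
Let $1\le t\le m$. Let $\sigma$ be a representation of $G_t$ on which $\varpi$
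satisfies a nonzero polynomial equation, and let $Y$ be any representation of
$G_{m-t}$. Then $\sigma\times Y$ is $S$-torsion.
\end{prop}

\begin{proof}
After filtering $\sigma$, we may assume that $\varpi$ acts on it by a scalar
$c\in R^\times$. Let $M=G_t\times G_{m-t}$ and let $P$ be the corresponding
standard parabolic subgroup. A given function in $\sigma\times Y$ takes finitely
many values on $\GL_m(\Oo_F)$. It therefore lies in $\Ind_P^H(Z)$, for some
finitely generated subrepresentation $Z$ of $\sigma\otimes Y$. Choose a
surjection $\Pi\to Z$, where $\Pi$ is a finite direct sum of copies of $R[M/K]$,
with $K$ an open pro-$p$ subgroup of $M$.

The space $\Pi$ is graded by the restriction of $\deg$ to $M$. We grade
$\Ind_P^H(\Pi)$ by giving degree $a$ to the functions $\varphi$ such that
$\varphi(g)\in\Pi[a+\deg g]$ for all $g\in H$. By the Iwasawa decomposition it
is enough to impose this for $g\in\GL_m(\Oo_F)$, so this is indeed a grading.

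The central element $(\varpi,1)\in M$ induces an endomorphism $u$ of
$\Ind_P^H(\Pi)$, which is homogeneous of degree $t$. By (F1) and (F2), it
satisfies an equation
\[
u^k+z_1u^{k-1}+\dots+z_k=0,\qquad z_1,\dots,z_k\in\zz .
\]
Taking components of degree $kt$, we may assume that $z_i\in\zz_{it}$ for all
$i$. On the quotient $\Ind_P^H(Z)$, the endomorphism $u$ acts as the scalar $c$.
Hence this quotient is killed by $1+c^{-1}z_1+\dots+c^{-k}z_k$, which lies in
$S$ because $t\ge1$.
\end{proof}

Propositions \ref{restr} and \ref{torsion} together give the local result on
which the paper rests.

\begin{theo}\label{local}
Let $\pi$ be a nonzero, admissible and finitely generated representation of
$G_n$. For $0\le j\le n-1-\rk\pi$, the restriction of $\pi$ to $G_{n-j}$ is
$S$-torsion.
\end{theo}

\section{A lemma on graded complexes}\label{S3}

Let $\Delta$ be a group and $\chi:\Delta\to\ZZ$ a homomorphism. A
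$\Delta$-module $X$ is \emph{$\ZZ$-graded} if it is given with a decomposition
$X=\bigoplus_{a\in\ZZ}X[a]$ such that $\gamma X[a]=X[a+\chi(\gamma)]$. For
$e\ge1$, we define $\ZZ/e\ZZ$-graded modules in the same way. As before, a
$\Delta$-map $f$ between finitely generated $\ZZ$-graded modules is a finite sum
of homogeneous $\Delta$-maps $f^{[d]}$.

\begin{lemm}\label{twist}
Let $(C_\bullet,\partial)$ be a complex of finitely generated
$R[\Delta]$-modules, each of which is $\ZZ$-graded, and let $w\ge0$. Assume that:
\begin{enumerate}
\item $\partial^{[d]}=0$ whenever $|d|>w$;
\item there is a chain map $Q:C_\bullet\to C_\bullet$, homotopic to zero over
$R[\Delta]$, with $Q^{[0]}=1$ and $Q^{[d]}=0$ for $d<0$.
\end{enumerate}
Let $B$ be a finite dimensional $\ZZ/e\ZZ$-graded $\Delta$-module, and let
$D_\bullet=(C_\bullet\otimes_RB)_\Delta$ be the complex of coinvariants. Then,
for all $i$,
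\[
\dim H_i(D_\bullet)\le\frac{2w}{e}\,\dim D_i .
\]
\end{lemm}

\begin{proof}
The spaces $D_i$ are finite dimensional. Let $T$ be an indeterminate. A
$\Delta$-map $f:C_i\to C_{i'}$ gives a map
\[
f(T)=\sum_dT^df^{[d]}:\ D_i\otimes R[T^{\pm1}]\to D_{i'}\otimes R[T^{\pm1}],
\]
and $f\mapsto f(T)$ respects sums and composition. So $\partial(T)$ is a
differential, and $Q(T)$ is a chain map homotopic to zero. On each term, the
determinant of $Q(T)$ is a polynomial with constant term $1$. Hence $Q(T)$ is
invertible over $R(T)$, and the complex $(D_\bullet\otimes R(T),\partial(T))$ is
exact.

Let $r_i$ be the rank of $\partial(T)$ on $D_i\otimes R(T)$, and $r_i'$ the rank
of $\partial=\partial(1)$ on $D_i$. Exactness gives $r_i+r_{i+1}=\dim D_i$, so
that
\[
\dim H_i(D_\bullet)=(r_i-r_i')+(r_{i+1}-r_{i+1}').
\]
It is therefore enough to prove that $r_i-r_i'\le2wr_i/e$ for all $i$.

Give $C_i[a]\otimes B[a']$ the degree $a-a'\in\ZZ/e\ZZ$. The group $\Delta$
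preserves this grading, so it descends to $D_i$, and $\partial^{[d]}$ has degree
$d$ for it. Choose homogeneous bases of $D_i$ and $D_{i-1}$, and lift the degrees
of the basis vectors to integers. The entry of $\partial(T)$ from a vector of
degree $\alpha$ to a vector of degree $\beta$ involves only exponents congruent
to $\beta-\alpha$ modulo $e$. After multiplying the rows and columns of this
matrix by powers of $T$, we thus obtain a matrix $A(T^e)$, where $A(T)$ has
entries in $R[T^{\pm1}]$ and $A(1)=\partial(1)$.

Choose a nonzero minor of $\partial(T)$ of size $r_i$. Its exponents lie in
$[-wr_i,wr_i]$. It equals a power of $T$ times $g(T^e)$, where $g$ is the
corresponding minor of $A$. So the exponents of $g$ lie in an interval of length
$2wr_i/e$, and $g$ vanishes at $1$ to order at most $2wr_i/e$. On the other hand,
the corresponding submatrix of $A(1)$ has rank at most $r_i'$. Hence $g$ vanishes
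at $1$ to order at least $r_i-r_i'$.
\end{proof}

Note that the bound does not involve the degree of $Q$, and that $e$ may be
divisible by~$\ell$.

\section*{Further notation}

From now on $n\ge2$ and $G=G_n$. Let $E$ be a CM field, with complex conjugation
$a\mapsto\bar a$, and let $v$ be a finite place of $E$ such that $v\ne\bar v$ and
$E_v=F$. Let $\Oo$ be the ring of elements of $E$ that are integral at all finite
places other than $v$ and $\bar v$.

Let $V$ be a totally definite hermitian space of dimension $n$ over $E$, and let
$\Ll$ be a finitely generated $\Oo$-submodule which spans $V$. We fix a
torsion-free subgroup $\Ga$ of finite index in
$\{\gamma\in\mathrm{SU}(V)\mid\gamma\Ll=\Ll\}$. We identify $V\otimes_EF$ with
$F^n$. As $\mathrm{SU}(V)$ is compact at infinity, $\Ga$ is a discrete cocompact
subgroup of $\SL_n(F)$.

For $\Ga'$ of finite index in $\Ga$, let $e(\Ga')$ be the greatest common divisor
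of the integers $\val(a)$, where $a$ runs over the eigenvalues in $E$ of the
elements of $\Ga'$. It is nonzero. Indeed, there is an $a\in\Oo$ with $a\bar a=1$
and $\val(a)\neq0$, and $\Ga'$ contains a power of the element
$\mathrm{diag}(a,a^{-1},1,\dots,1)$, written in an orthogonal basis.

\section{A covering of the building}\label{S4}

\subsection{}
Let $\Bb$ be the building of $\mathrm{PGL}_n(F)$. Its vertices are the homothety
classes of $\Oo_F$-lattices in $F^n$. The group $\Ga$ acts freely on the set of
simplices, with finitely many orbits. A subcomplex is \emph{convex} if, together
with any two simplices, it contains the intersection of all apartments containing
both.

For a line $x\subset V$, let $p_x\in\End_E(V)$ be the orthogonal projection onto
$x$. Fix a line $x_*$ and put $\Xx=\Ga x_*$. Choose a finite set of
representatives for the $\Ga$-orbits of simplices. Then choose an integer
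$\kappa\ge0$ such that $\varpi^\kappa p_{x_*}$ preserves the lattices at all
vertices of these representatives.

For $x\in\Xx$, let $\Sigma_x$ be the full subcomplex of $\Bb$ on the classes of
lattices $\Lambda$ such that $\varpi^\kappa p_x\Lambda\subseteq\Lambda$. For
$\xx=(x_0,\dots,x_j)\in\Xx^{j+1}$, put
$\Sigma_\xx=\Sigma_{x_0}\cap\dots\cap\Sigma_{x_j}$. We have
$\gamma\Sigma_\xx=\Sigma_{\gamma\xx}$ for $\gamma\in\Ga$.

\begin{lemm}\label{cover}
\begin{enumerate}
\item For each simplex $\tau$, the set
$\Xx(\tau)=\{x\in\Xx\mid\tau\subseteq\Sigma_x\}$ is finite and non-empty.
\item The subcomplexes $\Sigma_\xx$ are convex.
\end{enumerate}
\end{lemm}

\begin{proof}
The set $\Xx(\tau)$ is non-empty by the choice of $\kappa$. To see that it is
finite, we bound $p_x$ at every place, for $x\in\Xx(\tau)$. There is an integer
$\delta\ge1$ with $\delta p_{x_*}\Ll\subseteq\Ll$, and then
$\delta p_x\Ll\subseteq\Ll$ for all $x\in\Xx$. This deals with the finite places
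other than $v$ and $\bar v$. At $v$, the bound follows from
$\tau\subseteq\Sigma_x$. At $\bar v$, it follows from the bound at $v$, because
$p_x$ is self-adjoint. At an archimedean place, $p_x$ is an orthogonal projection
in a definite space. So the $p_x$ lie in a compact subset of the adelic points of
$\End_E(V)$, and there are finitely many of them.

For (2) it suffices to treat $\Sigma_x$. Let $\tau,\tau'$ be simplices of
$\Sigma_x$, and choose an apartment containing both. Its vertices are the classes
of the lattices $\bigoplus_i\varpi^{a_i}\Oo_F\varepsilon_i$, for some basis
$(\varepsilon_i)$. Let $(u_{ik})$ be the matrix of $\varpi^\kappa p_x$ in this
basis. The intersection of $\Sigma_x$ with the apartment is defined by the
inequalities $a_i-a_k\le\val(u_{ik})$. It is thus an intersection of
half-apartments. Each half-apartment is the intersection of the given apartment
with another one, and (2) follows.
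\end{proof}

By (1), for given $i$ and $j$, the group $\Ga$ has finitely many orbits on the
pairs $(\xx,\tau)$, where $\xx\in\Xx^{j+1}$ and $\tau$ is an $i$-simplex of
$\Sigma_\xx$. We write $\nu_{j,i}$ for the number of these orbits. In particular,
the stabilizer $\Ga_\xx$ of $\xx$ has finitely many orbits on the simplices of
$\Sigma_\xx$.

\subsection{}
Fix $r\ge1$ and a representation $\pi$ of $G$. For a vertex $y=[\Lambda]$, put
$U_y=1+\varpi^r\End(\Lambda)$; this group is conjugate to $K_r$. For a simplex
$\tau$, let $\pi_\tau$ be the intersection of the spaces $\pi^{U_y}$, for $y$ a
vertex of $\tau$. For a subcomplex $\Sigma$, let $C_\bullet(\Sigma,\pi)$ be the
complex of oriented chains with coefficients in this system. Thus
$C_i(\Sigma,\pi)$ is the direct sum of the $\pi_\tau$ over the $i$-simplices of
$\Sigma$, and $\partial$ is the alternating sum of the inclusions.

We use the following theorem of Meyer and Solleveld \cite[Theorem 2.4 and
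\S2.2]{MS}. It extends the resolution of Schneider and Stuhler \cite{SS2}, and
holds over any coefficient ring in which $p$ is invertible.

\begin{theo}\label{resolution}
If $\Sigma$ is non-empty and convex, then $C_\bullet(\Sigma,\pi)$ is a resolution
of the subspace $\pi(\Sigma)=\sum_{y\in\Sigma}\pi^{U_y}$ of $\pi$.
\end{theo}

\subsection{}
Assume now that $\pi$ is nonzero, admissible and generated by $\pi^{K_r}$. Let
$\Ga'$ be of finite index in $\Ga$, let $\rho$ be a finite dimensional
representation of $\Ga'$, and put $B=\ind_{\Ga'}^\Ga(\rho)$. For
$\xx\in\Xx^{j+1}$, set
\[
D_\bullet(\xx)=\big(C_\bullet(\Sigma_\xx,\pi)\otimes_RB\big)_{\Ga_\xx}.
\]

\begin{prop}\label{piece}
Let $\xx\in\Xx^{j+1}$. There is an integer $w(\xx)$, independent of $R$, $r$,
$\pi$, $\Ga'$ and $\rho$, such that, whenever $j+1\le n-1-\rk\pi$, we have
\[
\dim H_i(D_\bullet(\xx))\le\frac{2w(\xx)}{e(\Ga')}\,\dim D_i(\xx)
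\qquad\text{for all }i .
\]
\end{prop}

\begin{proof}
We may assume that $\Sigma_\xx$ is non-empty. We will apply Lemma~\ref{twist} to
$\Delta=\Ga_\xx$ and $C_\bullet=C_\bullet(\Sigma_\xx,\pi)$. The terms of this
complex are finitely generated free $R[\Delta]$-modules.

\emph{The groups.} Let $L$ be the centralizer in $G$ of $p_{x_0},\dots,p_{x_j}$.
It contains $\Delta$ and preserves $\Sigma_\xx$, so $C_\bullet$ is a complex of
smooth representations of $L$. Let $W=x_0+\dots+x_j$, of dimension $s\le j+1$. As
$V$ is definite, we have $V=W\oplus W^\perp$. The group $L$ preserves
$W\otimes_EF$, which is the sum of the images of the projections, and
$W^\perp\otimes_EF$, which is the intersection of their kernels. Hence
\[
L=L'\times H,\qquad L'\subseteq\GL(W\otimes_EF),\qquad H=\GL(W^\perp\otimes_EF),
\]
and $H$ is conjugate in $G$ to $G_{n-s}$.

\emph{The grading of $C_\bullet$.} An element $g\in L$ acts on $x_0\otimes_EF$ by
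a scalar $a(g)$. Put
\[
\chi(g)=\deg g-n\val(a(g)).
\]
This is a continuous homomorphism $L\to\ZZ$. It agrees with $\deg$ on $H$, and it
is trivial on the centre of $G$. The stabilizer in $L$ of a simplex is compact
modulo this centre, so $\chi$ vanishes on it. We can therefore choose an integer
valued function $h$ on the simplices of $\Sigma_\xx$ such that
$h(g\tau)=h(\tau)+\chi(g)$ for all $g\in L$.

Placing $\pi_\tau$ in degree $h(\tau)$ makes each $C_i$ a graded representation of
$H$ and a $\ZZ$-graded $\Delta$-module. For $\tau'$ a face of $\tau$, the integer
$|h(\tau)-h(\tau')|$ depends only on the $\Delta$-orbit of $(\tau,\tau')$. It thus
has a maximum $w(\xx)$, and condition (1) of Lemma~\ref{twist} holds with
$w=w(\xx)$.

\emph{The chain map.} By Theorem~\ref{resolution}, the complex $C_\bullet$ is a
free resolution of the $\Delta$-module $\pi(\Sigma_\xx)$, which is generated by
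finitely many vectors. Since $s\le n-1-\rk\pi$, Theorem~\ref{local} gives an
element $Q\in S$ of the Bernstein centre of $H$ which kills these vectors.

On any representation of $L$, the element $Q$ commutes with $H$ and with all
$H$-endomorphisms, hence with $L$. So $Q$ kills $\pi(\Sigma_\xx)$, and it acts on
$C_\bullet$ by a $\Delta$-linear chain map inducing zero on $H_0$. Such a map of a
free resolution is homotopic to zero. By the definition of $S$, condition (2)
holds.

\emph{The grading of $B$.} By the Mackey formula, the restriction of $B$ to
$\Delta$ is a direct sum of modules $R[\Delta]\otimes_{R[\Delta_g]}\rho_g$, where
$\Delta_g=\Delta\cap g\Ga'g^{-1}$ for some $g\in\Ga$. Let $\gamma\in\Delta_g$.
Then $a(\gamma)$ lies in $E$ and is an eigenvalue of $g^{-1}\gamma g\in\Ga'$.
Hence $e(\Ga')$ divides $\chi(\gamma)=-n\val(a(\gamma))$. We thus get a
$\ZZ/e(\Ga')\ZZ$-grading of $B$ by placing $\gamma\otimes\rho_g$ in degree
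$\chi(\gamma)$, for every $\gamma\in\Delta$.

Lemma~\ref{twist} now gives the result.
\end{proof}

\section{Growth of homology}\label{S5}

\begin{theo}\label{main}
There is a constant $C$, depending only on $\Ga$, such that, for all $R$, $r$,
$\pi$, $\Ga'$ and $\rho$ as in \S4.3 and all $k<n-1-\rk\pi$,
\[
\dim H_k(\Ga',\pi\otimes\rho)\le
C\cdot\dim\pi^{K_r}\cdot\dim\rho\cdot\frac{[\Ga:\Ga']}{e(\Ga')}.
\]
\end{theo}

\begin{proof}
By Shapiro's lemma, the group in question is $H_k(\Ga,\pi\otimes B)$. Consider the
double complex of $\Ga$-modules
\[
A_{j,i}=\bigoplus_{\xx\in\Xx^{j+1}}C_i(\Sigma_\xx,\pi)
=\bigoplus_{\dim\tau=i}R\big[\Xx(\tau)^{j+1}\big]\otimes\pi_\tau .
\]
The differential in $j$ is the alternating sum of the maps which omit one entry of
$\xx$. As $\Xx(\tau)$ is non-empty, the complex $R[\Xx(\tau)^{\bullet+1}]$ is a
resolution of $R$. So the total complex of $A$ is quasi-isomorphic to
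$C_\bullet(\Bb,\pi)$. By Theorem~\ref{resolution}, the latter is a resolution of
$\pi(\Bb)=\pi$.

Since $\Ga$ acts freely on simplices, the $A_{j,i}$ are free $R[\Ga]$-modules.
Hence the total complex of $(A\otimes B)_\Ga$ computes $H_*(\Ga,\pi\otimes B)$.
Filtering it by $j$ gives a spectral sequence
\[
E^1_{j,i}=\bigoplus_{\xx\in\Ga\backslash\Xx^{j+1}}H_i(D_\bullet(\xx))
\ \Longrightarrow\ H_{j+i}(\Ga,\pi\otimes B).
\]

For $j\le n-2$, there are finitely many orbits of tuples $\xx$ with $\Sigma_\xx$
non-empty. Let $w$ be the maximum of $w(\xx)$ over representatives of these
orbits. If $j+i=k$, then $j+1\le n-1-\rk\pi$, so Proposition~\ref{piece} gives
\[
\dim E^1_{j,i}\le\frac{2w}{e(\Ga')}\dim(A_{j,i}\otimes B)_\Ga
\le\frac{2w}{e(\Ga')}\cdot\nu_{j,i}\cdot\dim\pi^{K_r}\cdot\dim B .
\]
As $\dim B=[\Ga:\Ga']\dim\rho$, we may take $C=2w\sum_{j+i\le n-2}\nu_{j,i}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
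Smooth induction from $\Ga'$ to $\SL_n(F)$ is exact, and it is right adjoint to
the exact functor of restriction. Therefore
\[
\Ext^i_{\SL_n(F)}\big(\pi,\Aa(\Ga',\rho)\big)\simeq\Ext^i_{\Ga'}(\pi,\rho)
\simeq H_i(\Ga',\pi\otimes\rho^*)^*,
\]
where $*$ denotes the linear dual. Now apply Theorem~\ref{main}.
\end{proof}

\section{Congruence subgroups}\label{S6}

\subsection{}
For an integer $N\ge1$ prime to $p$, put
$\Ga(N)=\{\gamma\in\Ga\mid(\gamma-1)\Ll\subseteq N\Ll\}$.

\begin{lemm}\label{size}
Let $\Ga'$ be a subgroup of finite index in $\Ga(N)$.
\begin{enumerate}
\item We have $e(\Ga')\ge[E:\QQ]\,\log(N/2)/\log q$.
\item If $N$ is a power of a prime $p'\ne p$, then $e(\Ga')\ge cN$, where $c>0$
depends only on $E$, $v$ and $p'$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\mathscr U(N)$ be the group of elements $a\in1+N\Oo$ such that $a\bar a=1$.
Suppose that $\gamma\in\Ga(N)$ acts on a line $x\subset V$ by $a\in E$. Then
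$a\bar a=1$, since $x$ is not isotropic. Moreover $(a-1)/N$ preserves the nonzero
finitely generated $\Oo$-module $\Ll\cap x$, so it lies in $\Oo$. Thus
$a\in\mathscr U(N)$. It follows that $e(\Ga')$ is a positive multiple of the
positive generator $e$ of $\val(\mathscr U(N))$.

Choose $a\in\mathscr U(N)$ with $\val(a)=e$. The normalized absolute value of
$a-1$ is $1$ at $v$ and $q^e$ at $\bar v$. The product of its absolute values at
the other finite places is at most $N^{-[E:\QQ]}$. At the archimedean places, the
product is at most $2^{[E:\QQ]}$. The product formula gives (1).

For (2), we may assume that $p'^2$ divides $N$. An element of $\mathscr U(p'^2)$
of valuation zero is a root of unity, by Kronecker's theorem, and hence equals
$1$. So $\mathscr U(p'^2)$ is infinite cyclic. Let $u$ be a generator and write
$a=u^k$. For a valuation $\mathrm{ord}$ of $E$ above $p'$, the $p'$-adic logarithm
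gives
\[
\mathrm{ord}(k)+\mathrm{ord}(u-1)=\mathrm{ord}(u^k-1)\ge\mathrm{ord}(N).
\]
So $|k|$ is at least a constant times $N$, and $e\ge|k|$.
\end{proof}

\subsection{}
An irreducible representation of $G$ is admissible \cite[II.2.8]{Vi}, and it is
generated by its $K_r$-fixed vectors when $r$ is large. If it is not generic, its
rank is at most $n-2$. Theorem~A with $i=0$ therefore gives the following.

\begin{coro}\label{ihara}
Let $\pi$ be a non-generic irreducible representation of $\GL_n(F)$. For each $N$,
let $\Ga_N$ be a subgroup of finite index in $\Ga(N)$ and $\rho_N$ a nonzero
finite dimensional representation of $\Ga_N$. Then
\[
\frac{\dim\Hom_{\SL_n(F)}\big(\pi,\Aa(\Ga_N,\rho_N)\big)}
{[\Ga:\Ga_N]\cdot\dim\rho_N}=O\Big(\frac1{\log N}\Big)
\qquad\text{as }N\to\infty .
\]
The ratio is $O(1/N)$ when $N$ runs through the powers of a fixed prime.
\end{coro}

Since $[\Ga:\Ga(N)]\le N^{n^2[E:\QQ]}$, the last bound saves a power of the
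covolume for $\Ga_N=\Ga(N)$.

\begin{rema}
The conjecture of \cite{CHT} concerns unitary rather than special unitary groups.
The automorphic forms on $\mathrm U(V)$ of fixed level away from $v$ form a finite
direct sum of representations $\Ind_{\widetilde\Ga}^G(\rho)$, with $\widetilde\Ga$
a $v$-arithmetic subgroup of $\mathrm U(V)$. We have
\[
\Hom_G\big(\pi,\Ind_{\widetilde\Ga}^G(\rho)\big)=\Hom_{\widetilde\Ga}(\pi,\rho)
\subseteq\Hom_{\widetilde\Ga\cap\SL_n(F)}(\pi,\rho),
\]
so our bound applies to each summand.
\end{rema}

The trivial character has rank $0$, and $\Ga'\backslash\Bb$ is a finite
classifying space of dimension $n-1$ for $\Ga'$. Theorem~\ref{main} and the
multiplicativity of the Euler characteristic give:

\begin{coro}\label{betti}
Uniformly in $\ell\ne p$ and $\Ga'$, we have
\[
\frac{\dim H_i(\Ga',\FF_\ell)}{[\Ga:\Ga']}=
\begin{cases}
O(1/e(\Ga'))&\text{if } i\ne n-1,\\
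(-1)^{n-1}\chi(\Ga)+O(1/e(\Ga'))&\text{if } i=n-1.
\end{cases}
\]
\end{coro}

\section{An application to ball quotients}\label{S7}

Put $d=n-1$, and let $\Omega$ be the complement in $\mathbf P^d_F$ of the
$F$-rational hyperplanes. The quotient $\mathsf X_{\Ga'}=\Ga'\backslash\Omega$ is
a smooth projective variety of dimension $d$ \cite{Mu}. The map
$\mathsf X_{\Ga'}\to\mathsf X_\Ga$ is finite \'etale.

We use two results of Schneider and Stuhler \cite[\S\S3--5]{SS1} on geometric
\'etale cohomology with coefficients in $\FF_\ell$, for $\ell\ne p$. The axioms
they require of the cohomology theory are verified in \cite{dJP}.
\begin{itemize}
\item The group $H^b(\Omega,\FF_\ell)$ is $G$-isomorphic to the linear dual of
$\Sp_b(\FF_\ell)$ for $0\le b\le d$, and it is zero for $b>d$.
\item There is a spectral sequence
$H^a(\Ga',H^b(\Omega,\FF_\ell))\Rightarrow H^{a+b}(\mathsf X_{\Ga'},\FF_\ell)$.
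\end{itemize}

\begin{proof}[Proof of Theorem B]
Take $R=\overline\FF_\ell$. The two results above give
\[
b_j(\mathsf X_{\Ga'};\FF_\ell)\le\sum_{a+b=j}\dim H_a(\Ga',\Sp_b(R)).
\]
Suppose that $j<d$. For each term of the sum we have
$a<n-1-b\le n-1-\rk\Sp_b(R)$, by Lemma~\ref{steinberg}. That lemma also allows us
to apply Theorem~\ref{main} with $r=1$. The term is therefore at most
$C\,|\GL_n(\FF_q)|\,[\Ga:\Ga']/e(\Ga')$.

Poincar\'e duality gives the same estimate for $j>d$. Finally,
$|b_d-(-1)^d\chi(\mathsf X_{\Ga'})|$ is at most the sum of the $b_j$ for $j\ne d$.
\end{proof}

The uniformity in $\ell$ has a consequence for integral cohomology. Fix an
embedding of $F$ in $\CC$.

\begin{coro}
For every $j$, the torsion subgroup of $H^j(\mathsf X_{\Ga'}(\CC),\ZZ[1/p])$ is
generated by at most $C'[\Ga:\Ga']/e(\Ga')$ elements.
\end{coro}

\begin{proof}
Let $\ell\ne p$. By the comparison theorem and universal coefficients, the
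$\ell$-rank of this finite group is at most $b_j(\mathsf X_{\Ga'};\FF_\ell)$, and
also at most $b_{j-1}(\mathsf X_{\Ga'};\FF_\ell)$. One of $j$ and $j-1$ is
different from $d$, so Theorem~B applies.
\end{proof}

\begin{rema}\label{sharp}
The range of degrees in Theorem~A cannot be enlarged, for any value $b$ of the
rank. By \cite[\S5, Proposition 4]{SS1},
\[
\dim H_{d-b}(\Ga',\Sp_b(\QQ))\ge\dim H_d(\Ga',\QQ)=|\chi(\Ga)|\,[\Ga:\Ga']+O(1),
\]
and $\chi(\Ga)\neq0$. The group $\Sp_b(\ZZ)$ is free \cite[\S4]{SS1}, and
Theorem~\ref{resolution} gives a resolution of $\Sp_b(\ZZ[1/p])$ by finitely
generated free modules over $\ZZ[1/p][\Ga']$. By universal coefficients, the same
lower bound holds for $\Sp_b(R)$. Comparing with Theorem~\ref{main}, we see that
$\Sp_b(R)$ has rank exactly $b$, and that its homology in degree $n-1-b$ has the
order of the covolume.
\end{rema}

\end{document}
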